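\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\MTF}{{\mathrm{MT}/F}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Bet}{\mathrm{B}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ord}{ord}

\title[The second shuffle relations]{A short proof of the second shuffle relations\\ for Hodge and motivic correlators}
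\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharov's Hodge correlators are single-valued functions of several complex variables. They lift to the Tannakian Lie coalgebras of mixed Hodge--Tate structures and of mixed Tate motives. Malkin discovered that the functions and both lifts obey \emph{second shuffle relations}. We give a short proof of his theorem, including the specializations of the relations.

Each cyclically invariant function defines a derivation, which acts on a certain matrix $R$ by a Lax equation $dR=MR-RL$. The second shuffle relations say that $L$ and $M$ are additive under tensor products. It follows that Lie brackets preserve the relations. By Schlesinger's equations, the change of the correlators along a polynomial family is a sum of iterated Lie brackets of valuations. For a valuation, the relations reduce to $\ord(gh)=\ord g+\ord h$.
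\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Summary}

Goncharov \cite{Gon19} attached to a tuple of points of the affine line a number $\Cor_\HHH$, a Hodge-theoretic element $\Cor_\Hod$ and, over a number field, a motivic element $\Cor_\Mot$. Malkin \cite{Mal20} proved that all three satisfy second shuffle relations. His proof has two difficult parts. One is a long case-by-case computation, by induction on the depth, showing that the relations span a coideal. The other is a study of correlators on nodal curves, which uses the differential equations of the periods and their Feynman integrals.

We replace the first part by one matrix identity (\S\ref{sec:alg}). We replace the second part, together with the rigidity argument, by the observation that two explicit linear maps are morphisms of Hodge--Tate structures (\S\ref{sec:spec}). The Hodge relations, the motivic relations and their specializations then follow at once (\S\ref{sec:proof}). No result of \cite{Mal20} is used. The outside facts we need are the construction and basic properties of correlators, and Borel's theorem; they are stated in \S\ref{sec:back}.

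\subsection{Hodge correlators and shuffle relations}

A tuple $(x_0,\dots,x_n)$ has \emph{weight} $n$. We call it \emph{constant} if all its entries are equal, and write $0^n$ for a string of $n$ zeros.

Consider words in the letters $(w|n)$, where $w$ lies in a field and $n\geq0$ is an integer. For $u=(w_1|n_1)\cdots(w_k|n_k)$ and $m\geq0$, put
\[
|u|=\sum_i(n_i+1),\qquad
[u]_m=(1,0^{n_1},w_1,0^{n_2},w_1w_2,\dots,0^{n_k},w_1\cdots w_k,0^m).
\]
In weight $>1$, the correlator of $[u]_m$ is the one denoted by $\Cor^*(w_1|n_1,\dots,w_k|n_k,w_0|m)$ in \cite{Mal20}. The \emph{quasishuffle product} $\star$ has the empty word as its unit and is given by
\[
xu\star yv=x(u\star yv)+y(xu\star v)-(x\circ y)(u\star v),\qquad (w|n)\circ(w'|n')=(ww'|n+n'+1),
\]
for letters $x,y$ and words $u,v$. A \emph{second shuffle} is a formal combination of tuples
\[
\Sh(u,v,m)=[u\star v]_m-[u]_{m+|v|}-[v]_{m+|u|},\qquad u,v\text{ nonempty},\quad m\geq0.
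\]
It is \emph{exceptional} if $m=0$ and every letter of $u$ and $v$ is $(1|0)$. For example,
\[
\Sh\big((a|0),(b|0),0\big)=(1,a,ab)+(1,b,ab)-(1,0,ab)-(1,a,0)-(1,b,0)
\]
corresponds to the five-term relation for the dilogarithm.

\begin{thm}[{\cite[Theorem 1]{Mal20}}]\label{thm:period}
The function $\Cor_\HHH$ vanishes on every nonexceptional second shuffle with $w_i\in\CC$.
\end{thm}

Any of the $w_i$ may be zero here. These cases are the specializations $w_i\to0$ of \cite{Mal20}.

\subsection{Quasidihedral Lie coalgebras}

\subsubsection{Cyclic functions}

A \emph{cyclic function} of weight $n\geq1$ on a set $S$ is a map $\varphi:S^{n+1}\to\QQ$ invariant under cyclic permutations. We extend it by zero to tuples of other weights, and linearly to combinations of tuples. The bracket of two cyclic functions is
\begin{equation}\label{eq:bracket}
[\varphi,\psi](x_0,\dots,x_n)=\sum_{\rm cyc}\sum_{i=1}^{n-1}\varphi(x_0,\dots,x_i)\,\psi(x_0,x_{i+1},\dots,x_n)-(\varphi\leftrightarrow\psi).
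\end{equation}
It is dual to Goncharov's cobracket $\delta$ on tuples modulo rotation. Each summand corresponds to a cut of the circle that starts at one of the entries. The bracket commutes with pullback along any map of sets.

Let $G$ be an abelian group, written multiplicatively, and adjoin a symbol $0$. An \emph{arc} is a tuple
\[
\alpha=(g_0,0^{n_1},g_1,\dots,0^{n_r},g_r),\qquad r\geq0,\quad g_i\in G,
\]
and $|\alpha|$ denotes its weight. Let $\beta=(h_0,0^{n'_1},h_1,\dots,0^{n'_s},h_s)$ be another arc. A walk from $(0,0)$ to $(r,s)$ with steps $(1,0)$, $(0,1)$, $(1,1)$ produces a new arc as follows. Each point $(i,j)$ of the walk contributes the entry $g_ih_j$. The step arriving at $(i,j)$ contributes $n_i$, $n'_j$ or $n_i+n'_j+1$ zeros, according to whether it is horizontal, vertical or diagonal. Let $\alpha\star\beta$ be the sum of these arcs, with a factor $-1$ for each diagonal step. Thus $[u]_0\star[v]_0=[u\star v]_0$.

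We call a cyclic function $\varphi$ on $G\cup\{0\}$ \emph{admissible} if $\varphi(0,\dots,0)=0$ and
\begin{equation}\label{eq:adm}
\varphi(\alpha\star\beta,0^m)=\varphi(\alpha,0^{m+|\beta|})+\varphi(\beta,0^{m+|\alpha|})
\end{equation}
for all $m\geq0$ and all arcs $\alpha,\beta$, including those with a single entry. An admissible function vanishes on all second shuffles with $w_i\in G$. In weight 1, condition \eqref{eq:adm} says only that
\begin{equation}\label{eq:wt1}
\varphi(gx,gy)=\varphi(x,y)+\varphi(g,0)\qquad\text{for } g\in G,\ (x,y)\neq(0,0).
\end{equation}

\begin{thm}\label{thm:adm}
The bracket of two admissible functions is admissible.
\end{thm}

\subsubsection{Relations}

Let $\CCC(G)$ be the $\QQ$-span of the tuples of positive weight in $G\cup\{0\}$, modulo rotation. Let $\widetilde\DDD(G)$ be its quotient by the following relations, which are known to span a coideal (cf.\ \cite[\S4]{Gon01}).
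\begin{enumerate}[(1)]
\item First shuffles: for a fixed entry $x_0$, the sum of $(x_0,\mathbf x)$ over all shuffles $\mathbf x$ of two nonempty tuples is zero.
\item Scaling: in weight $>1$ a tuple equals its multiple by any $g\in G$; in weight 1 one imposes $(0,0)=0$ and the relation dual to \eqref{eq:wt1}.
\item The distribution relations, whose form plays no role here.
\end{enumerate}
Theorem~\ref{thm:adm} contains Malkin's coideal theorem \cite[Theorem 5]{Mal20}:

\begin{cly}\label{cly:coideal}
The second shuffles span a coideal in $\widetilde\DDD(G)$. So do the nonexceptional ones.
\end{cly}

The \emph{restricted quasidihedral Lie coalgebra} $\DDD^\circ(G)$ is the span of the nonconstant tuples in the quotient of $\widetilde\DDD(G)$ by the nonexceptional second shuffles.\footnote{The exceptional ones are excluded by the hypotheses of the theorems of \cite{Mal20}, though not explicitly in the definition of $\DDD^\circ(G)$ given there. They have to be excluded from that definition too; see \S\ref{sec:exc}.}

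\subsection{Relations for motivic correlators}

We treat two settings together. In the \emph{Hodge setting}, $F=\CC$ and $\Cor=\Cor_\Hod$, with values in the Tannakian Lie coalgebra of rational or of real mixed Hodge--Tate structures. In the \emph{motivic setting}, $F$ is a number field and $\Cor=\Cor_\Mot$, with values in the Tannakian Lie coalgebra of mixed Tate motives over $F$.

\begin{thm}[{\cite[Theorems 7 and 9]{Mal20}}]\label{thm:main}
In either setting:
\begin{enumerate}[(a)]
\item On the span of the nonconstant tuples, $\Cor$ factors through $\DDD^\circ(F^\times)$.
\item If $\Sh(u,v,m)$ is a nonexceptional second shuffle with all $w_i\in F^\times$, then
\[
\Cor\,[u\star v]_m=\Cor\,[u]_{m+|v|}+\Cor\,[v]_{m+|u|}.
\]
\item This relation remains true when any subset of the $w_i$ is specialized to $0$.
\end{enumerate}
\end{thm}

\subsection{Earlier work}

The statements are Malkin's, and so is the plan of proving a coideal property and then degenerating to $w_i=0$. The closest other result is Rudenko's generalized quasishuffle relation for multiple polylogarithms \cite{Rud20}. It is proved by a coproduct computation, a double induction and rigidity, and it offers another route to the Hodge case (see \S\ref{sec:app}). We do not use it. A formal version of rigidity and specialization is developed in \cite{CMRR24}.

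Several ingredients of our proof are borrowed. The dictionary between cyclic words and special derivations goes back to Drinfeld \cite{Dri90} and Kontsevich; see \cite{Gon01}. Proving closure under brackets by producing coderivations of a quasishuffle coproduct is the method of Racinet \cite{Rac02}; see also \cite{EF18}. The factorization $e_p=a_pb_p$ below is modeled on the gluing data used in the convolution approach to double shuffle relations of Deligne and Terasoma; see \cite{Mar26}. Matrices such as $R$ are familiar from integrable systems \cite{AHH90}, and \eqref{eq:lax} has the form of Adler's map \cite{Adl79}. In \S\ref{sec:spec}, Step~1 is Schlesinger's classical argument \cite{Sch12}, and Step~2 is an explicit case of a principle of Hain and Zucker \cite{HZ87}. The resulting formula has the same shape as the decomposition relations of \cite{KRS26}. Our contribution is to write the cyclic bracket as a Lax equation, from which the coderivation property is immediate, and to combine this with that formula.

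\section{Background: Hodge and motivic correlators}\label{sec:back}

\subsection{Special derivations}

For a finite set $S$, let $A_S=\QQ\langle\!\langle e_x:x\in S\rangle\!\rangle$, with each $e_x$ of degree 1. Statements about such completed spaces are to be read in each truncation by degree. A cyclic function $\varphi$ of weight $n$ on $S$ defines elements $\varphi_x\in A_S$ and a derivation $D_\varphi$:
\[
\varphi_x=\sum_{x_1,\dots,x_n}\varphi(x,x_1,\dots,x_n)\,e_{x_1}\cdots e_{x_n},\qquad D_\varphi e_x=[e_x,\varphi_x].
\]
Cyclic invariance gives $D_\varphi(\sum_xe_x)=0$. Moreover,
\begin{equation}\label{eq:ihara}
[\varphi,\psi]_x=D_\varphi\psi_x-D_\psi\varphi_x+[\varphi_x,\psi_x].
\end{equation}
Indeed, the last term collects the cuts in \eqref{eq:bracket} that start at the entry $x$. In every other cut, this entry lies in only one of the two parts. The first and second terms collect the summands in which that part is the argument of $\psi$ and of $\varphi$, respectively. From \eqref{eq:ihara} and the Jacobi identity we get $D_{[\varphi,\psi]}=[D_\varphi,D_\psi]$.

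\subsection{Hodge realization}\label{sec:hodge}

The Hodge filtration of a mixed Hodge--Tate structure splits its weight filtration over $\CC$. A rational mixed Hodge--Tate structure is therefore the same as a graded $\QQ$-vector space $V$ with a \emph{lattice} $V^\Bet\subset V\otimes\CC$. By a lattice we mean the image of $V$ under an automorphism of $V\otimes\CC$ that differs from the identity by a degree-raising map. Degree $n$ corresponds to $\QQ(n)$. Morphisms are the graded $\QQ$-linear maps that carry lattice into lattice.

The Tannakian Lie algebra $\Lie_\HT$, which we grade positively, acts on every such $V$. It commutes with morphisms and acts on tensor products by the Leibniz rule. It is the graded dual of the Lie coalgebra $\Lie_\HT^\vee$.

Let $S\subset\CC$ be finite and put $\kappa=(2\pi i)\inv$. Let $E(z)$ be the solution of
\begin{equation}\label{eq:ode}
\del_zE=\kappa\sum_{x\in S}\frac{e_x}{z-x}\,E,\qquad E=\big(1+O(1/z)\big)\,z^{\kappa\sum_x e_x}\quad(z\to+\infty).
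\end{equation}
Continuation along a loop $\gamma$ in $\CC\setminus S$, based far out on the positive real axis, turns $E$ into $E\rho(\gamma)$. The $\rho(\gamma)$ span a lattice in $A_S\otimes\CC$. This is the standard Hodge--Tate structure on the completed group algebra of $\pi_1(\CC\setminus S)$, with tangential base point at $\infty$ \cite{DG05}.

We use the following facts from \cite{Gon19}.
\begin{enumerate}[(i)]
\item An element $\xi\in\Lie_\HT$ of degree $n$ acts on $A_S$ by $D_\varphi$, where
\begin{equation}\label{eq:cor}
\varphi(x_0,\dots,x_n)=\langle\xi,\Cor(x_0,\dots,x_n)\rangle.
\end{equation}
This defines $\Cor=\Cor_\Hod$, which is independent of $S$ and is taken to be zero on constant tuples. Other conventions change it by a factor depending only on the weight.
\item Correlators satisfy the first shuffle relations. Shuffling $(0)$ with $0^{n-1}$ gives
\begin{equation}\label{eq:zero}
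\Cor(1,0^n)=0\qquad(n\geq2).
\end{equation}
\item Extension of scalars takes $\Cor_\Hod$ to its real counterpart. In weight $n$, the canonical real period of the latter is $(2\pi i)^n\Cor_\HHH$ \cite[Theorem 1.12]{Gon19}.
\item Correlators of nonconstant tuples satisfy the scaling and distribution relations. This is needed only for Theorem~\ref{thm:main}(a) and \S\ref{sec:exc}.
\end{enumerate}

\subsection{Motivic correlators over a number field}\label{sec:mot}

Let $F$ be a number field and $S\subset F$. Then $A_S$ underlies a pro-object in the category of mixed Tate motives over $F$. Its Hodge realization along $\jmath:F\to\CC$ is the structure attached above to $\jmath(S)$ \cite{DG05}. Formula \eqref{eq:cor}, with $\xi$ in the Tannakian Lie algebra $\Lie_\MTF$, defines $\Cor_\Mot$, and (ii) and (iv) still hold.

Each $\jmath$ induces a homomorphism $\Lie_\HT\to\Lie_\MTF$. Let $\fg$ be the free product of copies of $\Lie_\HT$, one for each $\jmath$. It maps to $\Lie_\MTF$. In the Hodge setting, put $\fg=\Lie_\HT$ and let $\jmath$ be the identity. In both settings,
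\begin{equation}\label{eq:test}
\text{a combination of correlators that pairs to zero with all of $\fg$ is zero.}
\end{equation}
This is a tautology in the Hodge setting. In the motivic setting, suppose that $x\in\Lie_\MTF^\vee$ is a nonzero element annihilated by $\fg$, of least possible weight $n$. Then $\delta x$ is annihilated by $\fg\wedge\fg$, so $\delta x=0$ by minimality. Thus $x$ lies in $K_{2n-1}(F)\otimes\QQ$, and in the kernel of the regulator map to $\prod_\jmath\CC/(2\pi i)^n\QQ$. But this map is injective. For $n=1$ it is the logarithm, and for $n>1$ injectivity is Borel's theorem \cite{Bor74,Bei85}.

\section{Construction of the quasidihedral Lie coalgebra}\label{sec:alg}

\subsection{Generating functions}\label{sec:gf}

Let $P$ be a finite set not containing $0$, and define arcs in $P$ as in $G$. Let $B$ be the free $\QQ$-algebra on $e_0$ and $a_p,b_p$ $(p\in P)$, and put
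\[
e_p=a_pb_p,\qquad y^n_{pq}=b_p\,e_0^n\,a_q.
\]
The $y^n_{pq}$ freely generate a subalgebra $W_P$. For an arc $\alpha=(p_0,0^{n_1},p_1,\dots,0^{n_r},p_r)$ we write $\alpha:p_0\to p_r$ and $y_\alpha=y^{n_1}_{p_0p_1}\cdots y^{n_r}_{p_{r-1}p_r}$. The product of the $e_x$ over the entries $x$ of $\alpha$ is then $a_{p_0}y_\alpha b_{p_r}$.

Regard $a=(a_p)$ as a row and $b=(b_p)$ as a column, and let $\lambda$ be a central variable. Define $P\times P$ matrices over $W_P[\![\lambda\inv]\!]$ by
\[
Y=b(\lambda-e_0)\inv a,\qquad R=1-Y.
\]
Their entries and those of $R\inv=\sum_kY^k$ are given by
\[
Y_{pq}=\sum_{n\geq0}y^n_{pq}\lambda^{-n-1},\qquad (R\inv)_{pq}=\sum_{\alpha:p\to q}y_\alpha\lambda^{-|\alpha|}.
\]
Write $X_+$ for the polynomial part of a Laurent series $X$ in $\lambda\inv$. If $Z$ contains no positive powers of $\lambda$, then
\begin{equation}\label{eq:trunc}
(X_+Z)_+=(XZ)_+,\qquad(ZX_+)_+=(ZX)_+.
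\end{equation}

Let $\varphi$ be a cyclic function on $P\cup\{0\}$ with $\varphi(0,\dots,0)=0$. We attach to it three matrices over $W_P[\lambda]$:
\[
(\Lambda_\varphi)_{pq}=\sum_{\alpha:p\to q}\ \sum_{m\geq0}\varphi(\alpha,0^m)\,y_\alpha\lambda^m,\qquad L_\varphi=(\Lambda_\varphi R)_+,\qquad M_\varphi=(R\Lambda_\varphi)_+.
\]
We also attach to it a derivation $d_\varphi$ of $B$, which acts coefficientwise on series in $\lambda$:
\[
d_\varphi e_0=0,\qquad d_\varphi a_p=-(\varphi_p-\varphi_0)a_p,\qquad d_\varphi b_p=b_p(\varphi_p-\varphi_0).
\]

\begin{lma}\label{lma:lax}
For any two such functions $\varphi,\psi$,
\begin{align}
d_\varphi R&=M_\varphi R-RL_\varphi,\label{eq:lax}\\
L_{[\varphi,\psi]}&=d_\varphi L_\psi-d_\psi L_\varphi-[L_\varphi,L_\psi].\label{eq:curv}
\end{align}
In particular, $d_\varphi$ preserves $W_P$.
\end{lma}

\begin{proof}
Let $\equiv$ denote congruence modulo the right ideal $(\lambda-e_0)B[\lambda]$, so that a leading $e_0$ may be replaced by $\lambda$. The quotient is a free $\QQ[\lambda]$-module on the words that do not begin with $e_0$.

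A tuple ending in $q\in P$ is uniquely of the form $(0^m,\alpha)$ with $\alpha:p\to q$. It contributes $\varphi(\alpha,0^m)\,e_0^ma_py_\alpha$ to $\varphi_qa_q$. Hence $\varphi_qa_q\equiv(a\Lambda_\varphi)_q$. A nonzero tuple ending in $0$ is uniquely of the form $(0^m,\alpha,0^l,0)$ with $\alpha:p\to p'$. It contributes $\varphi(\alpha,0^{m+l+1})\,e_0^ma_py_\alpha y^l_{p'q}$ to $\varphi_0a_q$. Hence $\varphi_0a_q\equiv(a(\Lambda_\varphi Y)_+)_q$. Subtracting,
\begin{equation}\label{eq:da}
d_\varphi a\equiv-aL_\varphi.
\end{equation}
Symmetrically, $d_\varphi b=M_\varphi b$ modulo the left ideal $B[\lambda](\lambda-e_0)$.

Now apply $d_\varphi$ to $Y=b(\lambda-e_0)\inv a$. The error terms cancel the denominator, so $d_\varphi Y$ differs from $M_\varphi Y-YL_\varphi$ by a polynomial in $\lambda$. Thus the two sides of \eqref{eq:lax} differ by a polynomial. Both have polynomial part zero, since \eqref{eq:trunc} gives
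\[
(M_\varphi R)_+=(R\Lambda_\varphi R)_+=(RL_\varphi)_+.
\]
This proves \eqref{eq:lax}.

On polynomials in the $e_x$ we have $d_\varphi=D_\varphi+[\varphi_0,\,\cdot\,]$. Put $f=\varphi_p-\varphi_0$ and $g=\psi_p-\psi_0$. Then \eqref{eq:ihara} gives $d_\varphi g-d_\psi f+[f,g]=[\varphi,\psi]_p-[\varphi,\psi]_0$, which says that $[d_\varphi,d_\psi]a_p=d_{[\varphi,\psi]}a_p$. The derivations preserve our right ideal, so we may apply \eqref{eq:da} twice:
\[
-aL_{[\varphi,\psi]}\equiv[d_\varphi,d_\psi]a\equiv a\big([L_\varphi,L_\psi]-d_\varphi L_\psi+d_\psi L_\varphi\big).
\]
Since $aX\equiv0$ forces $X=0$, this proves \eqref{eq:curv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adm}}

Let $\varphi$ be a cyclic function on $G\cup\{0\}$ with $\varphi(0,\dots,0)=0$, and let $I,J\subset G$ be finite. Apply \S\ref{sec:gf} to $P=I$, to $P=J$ and to $P=I\times J$, pulling $\varphi$ back by $(g,h)\mapsto gh$ in the last case. Define an algebra homomorphism
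\[
\Delta:W_{I\times J}\to W_I\otimes W_J\qquad\text{by}\qquad\Delta R=R\otimes R.
\]
Here $\otimes$ is the Kronecker product of matrices. Throughout, its left factor refers to $I$, its right factor refers to $J$, and a matrix under $\Delta$ refers to $I\times J$.

\subsubsection{Step 1: the relations in matrix form}

We have $\Delta Y=Y\otimes1+1\otimes Y-Y\otimes Y$. These three terms are the horizontal, vertical and diagonal steps in the definition of $\star$, with the correct signs and numbers of zeros. So for arcs $\alpha:g\to g'$ in $I$ and $\beta:h\to h'$ in $J$, the coefficient of $(y_\alpha\otimes y_\beta)\lambda^m$ in the entry $((g,h),(g',h'))$ of $\Delta\Lambda_\varphi$ is $\varphi(\alpha\star\beta,0^m)$. Therefore \eqref{eq:adm}, for arcs in $I$ and in $J$, reads
\[
\Delta\Lambda_\varphi=\big(\Lambda_\varphi\otimes R\inv+R\inv\otimes\Lambda_\varphi\big)_+.
\]
Multiply both sides on the right by $R\otimes R$ and take polynomial parts. By \eqref{eq:trunc}, this operation is invertible on polynomial matrices, and it yields
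\begin{equation}\label{eq:primL}
\Delta L_\varphi=L_\varphi\otimes1+1\otimes L_\varphi.
\end{equation}
Thus \emph{$\varphi$ is admissible if and only if \eqref{eq:primL} holds for all $I$ and $J$}. Multiplying on the left instead gives the same equation for $M_\varphi$.

\subsubsection{Step 2: the coderivation property}

Let $\varphi$ be admissible. By \eqref{eq:lax} and Step 1,
\begin{align*}
\Delta(d_\varphi R)&=(M_\varphi\otimes1+1\otimes M_\varphi)(R\otimes R)-(R\otimes R)(L_\varphi\otimes1+1\otimes L_\varphi)\\
&=d_\varphi R\otimes R+R\otimes d_\varphi R.
\end{align*}
The coefficients of $R$ generate $W_{I\times J}$, so $\Delta\circ d_\varphi=(d_\varphi\otimes1+1\otimes d_\varphi)\circ\Delta$.

\subsubsection{Conclusion}

Let $\varphi$ and $\psi$ be admissible. By Steps 1 and 2, each of $d_\varphi L_\psi$, $d_\psi L_\varphi$ and $[L_\varphi,L_\psi]$ satisfies $\Delta X=X\otimes1+1\otimes X$. By \eqref{eq:curv}, so does $L_{[\varphi,\psi]}$. Also $[\varphi,\psi](0,\dots,0)=0$. By Step 1, $[\varphi,\psi]$ is admissible.\qed

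\section{Specialization theorem for correlators}\label{sec:spec}

Work in either setting of Theorem~\ref{thm:main}, with rational coefficients, and let $\ol F$ be an algebraic closure of $F$. For $\sigma\in\ol F$, define a cyclic function of weight 1 on $\ol F(t)$ by
\[
\nu_\sigma(p,q)=\ord_\sigma(p-q)\quad(p\neq q),\qquad\nu_\sigma(p,p)=\ord_\sigma p\quad(p\neq0),\qquad\nu_\sigma(0,0)=0.
\]
It satisfies \eqref{eq:wt1}, so it is admissible for $G=\ol F(t)^\times$.

\begin{thm}\label{thm:spec}
Let $S\subset F[t]$ be finite and let $\xi\in\fg$ have degree $n$. There is a Lie polynomial $\chi$ in the $\nu_\sigma$, of degree $n$ and with rational coefficients, such that
\[
\big\langle\xi,\ \Cor\,\mathbf p(1)-\Cor\,\mathbf p(0)\big\rangle=\chi(\mathbf p)
\]
for every $\mathbf p=(p_0,\dots,p_n)\in S^{n+1}$ whose values $\mathbf p(0)$ and $\mathbf p(1)$ are nonconstant tuples.
\end{thm}

\begin{proof}
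Let $\Sigma\subset\ol F$ consist of $0$, $1$ and the roots of the differences $p-q$ of distinct elements of $S$. Choose $t_0\in\QQ\setminus\Sigma$. Put $A=A_S$, and let $N_\sigma$ be the derivation $D_{\nu_\sigma}$ of $A$. Extend each embedding $\jmath$ to $\ol F$. In Steps 1--3 we fix one of them and regard $\ol F$ as a subfield of $\CC$.

Let $E(z,t)$ and $\rho_t(\gamma)$ be the solution and the monodromy of \eqref{eq:ode}, with $e_p$ placed at the point $p(t)$. For a fixed loop $\gamma$, the function $\rho_t(\gamma)$ is holomorphic in $t$ as long as no $p(t)$ lies on $\gamma$, even if some of these points collide. For $t\notin\Sigma$, the $\rho_t(\gamma)$ span the lattice $A^\Bet_t\subset A\otimes\CC$ of \S\ref{sec:hodge}.

\smallskip
\emph{Step 1: isomonodromy.} Put
\[
\omega=\kappa\sum_p\frac{e_p}{z-p},\qquad\eta=-\kappa\sum_p\frac{p'e_p}{z-p},\qquad\Theta=\kappa\sum_{\sigma\in\Sigma}\frac{N_\sigma}{t-\sigma},\qquad\nabla=\del_t-\Theta,
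\]
where $p'=dp/dt$. Then $\del_t\omega=\del_z\eta$. Also $\Theta\omega=[\omega,\eta]$: as functions of $z$, both sides vanish at $\infty$ and have only simple poles, with residue $\kappa^2\sum_{q\neq p}\frac{p'-q'}{p-q}[e_p,e_q]$ at $z=p$. These two identities show that $\nabla E-\eta E$ solves $\del_zX=\omega X$. Hence $E\inv(\nabla E-\eta E)$ is independent of $z$. It tends to $0$ as $z\to+\infty$, because $\Theta$ kills $\sum_pe_p$. So $\nabla E=\eta E$. Continuing this equation along $\gamma$ gives
\begin{equation}\label{eq:flat}
\nabla\rho_t(\gamma)=0.
\end{equation}
Thus parallel transport for $\nabla$ over $\CC\setminus\Sigma$ carries the lattices $A_t^\Bet$ onto one another.

\smallskip
\emph{Step 2: transport.} Fix $\tau\in\{0,1\}$. Let $\Pi=\QQ\langle\!\langle f_\sigma:\sigma\in\Sigma\rangle\!\rangle$, and let $H$ solve
\[
\del_tH=\kappa\sum_{\sigma\in\Sigma}\frac{f_\sigma}{t-\sigma}\,H,\qquad H(t_0)=1.
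\]
Let $c$ be a path in $\CC\setminus\Sigma$ that starts at $t_0$ and tends to $\tau$ along the real axis from the right. Continue $H$ along $c$, and take the usual regularized limit
\[
H_c=\lim_{t\to\tau}\,(t-\tau)^{-\kappa f_\tau}H(t).
\]
The $H_c$ differ from each other by right multiplication by the monodromy of $H$, so they span a lattice in $\Pi\otimes\CC$. They are group-like for the coproduct that makes the $f_\sigma$ primitive. Hence this coproduct $\Pi\to\Pi\otimes\Pi$ is a morphism of Hodge--Tate structures.

For $f\in\Pi\otimes\CC$, let $f(N)$ be the operator obtained by substituting $N_\sigma$ for $f_\sigma$. Parallel transport for $\nabla$ is then $H(t)(N)$. By Step 1, the lattice $A_\tau^\Bet:=H_c(N)A^\Bet_{t_0}$ does not depend on $c$. Write $A_{t_0}$ and $A_\tau$ for $A$ equipped with these two lattices. By construction,
\[
\mu:\Pi\otimes A_{t_0}\to A_\tau,\qquad f\otimes X\mapsto f(N)X,
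\]
is a morphism.

\smallskip
\emph{Step 3: collisions.} Let $S(\tau)\subset F$ be the set of values of $S$ at $\tau$. We claim that the algebra homomorphism
\[
\iota:A_{S(\tau)}\to A_\tau,\qquad e_x\mapsto\sum_{p(\tau)=x}e_p,
\]
is a morphism too. Take a loop $\gamma$ in $\CC\setminus S(\tau)$. Then $\rho_t(\gamma)$ is holomorphic at $t=\tau$, with value $\iota\rho(\gamma)$. Taking the residue of \eqref{eq:flat} at $\tau$ shows that $N_\tau$ kills this value. Since $(t-\tau)\log^k(t-\tau)\to0$ for all $k$, it follows that
\[
\iota\rho(\gamma)=\lim_{t\to\tau}\,(t-\tau)^{-\kappa N_\tau}\rho_t(\gamma).
\]
By Step 1, near the end of $c$ we have $\rho_t(\gamma)=H(t)(N)X$ for a fixed $X\in A^\Bet_{t_0}$. So the limit is $H_c(N)X\in A_\tau^\Bet$, as claimed.

\smallskip
\emph{Conclusion.} Each of the graded spaces $\Pi$, $A_{t_0}$, $A_\tau$, $A_{S(\tau)}$ now has a Hodge--Tate structure for every $\jmath$, and hence an action of $\fg$. The coproduct of $\Pi$ and the maps $\mu$ and $\iota$ do not depend on $\jmath$ and are morphisms for every $\jmath$. So they commute with $\fg$.

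Applying $\xi$ to the coproduct of $1\in\Pi$ shows that $\ell_\tau:=\xi\cdot1$ is primitive. It is therefore a Lie polynomial of degree $n$ in the $f_\sigma$. By \eqref{eq:cor}, $\xi$ acts on $A_{t_0}$ by $D_\varphi$, where $\varphi(\mathbf p)=\langle\xi,\Cor\,\mathbf p(t_0)\rangle$. Applying $\xi$ to $\mu(1\otimes X)=X$ shows that it acts on $A_\tau$ by
\[
\ell_\tau(N)+D_\varphi=D_{\ell_\tau(\nu)+\varphi}.
\]

Suppose that $\mathbf p(\tau)$ is nonconstant, and rotate $\mathbf p$ so that $x:=p_0(\tau)$ differs from $p_n(\tau)$. Compare the coefficients of $e_{p_0}\cdots e_{p_n}$ in $\iota(\xi\cdot e_x)=\xi\cdot\iota(e_x)$. Since $p_n(\tau)\neq x$, only the first term of each commutator contributes, and we obtain
\[
\langle\xi,\Cor\,\mathbf p(\tau)\rangle=\ell_\tau(\nu)(\mathbf p)+\varphi(\mathbf p).
\]
The theorem follows with $\chi=\ell_1(\nu)-\ell_0(\nu)$.
\end{proof}

\section{The second shuffle relations}\label{sec:proof}

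\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:period}}

By \S\ref{sec:hodge}(iii), the real Hodge case and Theorem~\ref{thm:period} follow from the rational Hodge case. So we keep rational coefficients.

We prove (b) and (c) together. Let $\Sh(u,v,m)$ be a nonexceptional second shuffle with arbitrary $w_i\in F$, and let $n\geq2$ be its weight. Replace each $w_i$ by the nonzero polynomial
\[
w_i(t)=t\,(w_i+1-t).
\]
This gives a second shuffle $Q(t)$ for the group $\ol F(t)^\times$, whose entries lie in a finite set $S\subset F[t]$.

At $t=0$ every tuple in $Q(t)$ becomes $(1,0^n)$, so $\Cor\,Q(0)=0$ by \eqref{eq:zero}. At $t=1$ we recover $\Sh(u,v,m)$. None of its tuples is constant: each begins with $1$, and a tuple $(1,\dots,1)$ can occur only if $m=0$ and every letter is $(1|0)$. So Theorem~\ref{thm:spec} applies to all the tuples of $Q(t)$. For each $\xi\in\fg$ of degree $n$ it gives
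\[
\langle\xi,\Cor\,\Sh(u,v,m)\rangle=\chi(Q(t)),
\]
where $\chi$ is a Lie polynomial in the admissible functions $\nu_\sigma$. By Theorem~\ref{thm:adm}, $\chi$ is admissible, so the right side is zero. By \eqref{eq:test}, $\Cor\,\Sh(u,v,m)=0$.

The other defining relations of $\DDD^\circ(F^\times)$ hold by \S\ref{sec:hodge}(ii) and (iv), so (a) follows from (b).\qed

\subsection{The coideal and the exceptional relations}\label{sec:exc}

It remains to deduce Corollary~\ref{cly:coideal}, which was not used above.

\begin{proof}[Proof of Corollary~\ref{cly:coideal}]
Let $\varphi$ and $\psi$ be homogeneous linear forms on $\widetilde\DDD(G)$ that kill the nonexceptional second shuffles. Both assertions follow if $[\varphi,\psi]$ kills all second shuffles. By Theorem~\ref{thm:adm}, it is enough to make $\varphi$ and $\psi$ admissible without changing their bracket.

In weight 1, $\varphi$ is already admissible. Suppose it has weight $n\geq2$. Then $\varphi(x,0^n)=0$ by the first shuffles, and $\varphi$ is invariant under scaling. So \eqref{eq:adm} can fail only through the numbers
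\[
c_r=\varphi\big(\Sh(y^r,y^{n-r},0)\big),\qquad y=(1|0),\quad 0<r<n.
\]
The product $\star$ is associative \cite{Hof00}, and the coefficients of $u\star v$ sum to 1 by induction. For $0<r<n-1$, use the second shuffles to expand $\varphi([y^r\star y\star y^{n-r-1}]_0)$ according to each of the two bracketings. Both expansions give
\[
\varphi([y^r]_{n-r})+\varphi([y]_{n-1})+\varphi([y^{n-r-1}]_{r+1})
\]
plus an error term, which is $(r+1)c_{r+1}$ for one and $(n-r)c_r$ for the other. Hence $c_r=c\binom nr$ for some constant $c$.

Let $\theta$ be the indicator function of the weight $n$ tuples $(g,\dots,g)$ with $g\in G$. Then $\varphi-c\,\theta$ is admissible. On any finite subset of $G\cup\{0\}$ we have $\theta_g=e_g^n$, $\theta_0=0$ and $D_\theta=0$, so \eqref{eq:ihara} shows that every bracket with $\theta$ vanishes. The same correction applies to $\psi$.
\end{proof}

This argument also evaluates the excluded relations. Modulo first shuffles, $\Sh(y^{n-1},y,0)$ equals $-(1,1,0^{n-1})$. Applying $c_r=c\binom nr$ to $\varphi=\langle\xi,\Cor\rangle$ therefore gives
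\[
\Cor\,\Sh(y^r,y^{n-r},0)=-\frac1n\binom nr\Cor(1,1,0^{n-1}).
\]
For $n=3$, the period of the right side is a nonzero multiple of $\zeta(3)$. So the exceptional second shuffles cannot be added to Theorem~\ref{thm:main}.

\section{Appendix: Multiple polylogarithms}\label{sec:app}

The following comparison is not needed for the proofs. Let $\varphi=\langle\xi,\Cor\rangle$, let $u=(w_1|n_1)\cdots(w_k|n_k)$ with $k\geq1$, and let $u'$ be $u$ without its last letter. For $\alpha=[u]_0$, the coefficient of $y_\alpha\lambda^m$ in $L_\varphi$ is the pairing of $\xi$ with
\[
\Cor\,[u]_m-\Cor\,[u']_{m+n_k+1}.
\]
Modulo products, the iterated integral $I(x_0;x_1,\dots,x_n;x_{n+1})$ equals $\Cor(x_1,\dots,x_{n+1})-\Cor(x_0,\dots,x_n)$; see \cite[\S2]{MR22}. In the notation of that paper, the difference above is thus
\[
(-1)^k\,\Li_{m;\,n_1+1,\dots,n_k+1}(w_1,\dots,w_k).
\]
So \eqref{eq:primL} expresses, modulo products, the generalized quasishuffle relation of \cite{Rud20}. Multiplication by $R$ is what converts Malkin's relations into Rudenko's.

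\end{document}
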